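\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Hilbert functions of one-dimensional local rings]{The Hilbert functions of one-dimensional Cohen-Macaulay and Gorenstein local rings of large multiplicity}
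\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which functions are Hilbert functions of one-dimensional Cohen-Macaulay, or Gorenstein, local rings? For each reduction number $r$ we decide this for all candidates outside a set whose density tends to zero as the multiplicity $e$ grows. If $H(1),\dots,H(r-1)$ lie between $\eps e$ and $(1-\eps)e$ and $e$ is large, then $H$ is the Hilbert function of a numerical semigroup ring, and it is the Hilbert function of a Gorenstein ring if and only if $H(0)+\dots+H(r-1)\ge re/2$. We also prove an exact analogue of Macaulay's theorem for rings of large embedding dimension, and a version of it for symmetric semigroups.
\end{abstract}
\maketitle

\section*{Introduction}

Let $(R,\mm,k)$ be a Cohen-Macaulay local ring of dimension one and multiplicity $e$, and let $G$ be its associated graded ring. The Hilbert function $H_R(n)=\dim_k\mm^n/\mm^{n+1}$ is smaller than $e$ for $n<r$ and equal to $e$ for $n\ge r$, where $r$ is the reduction number. We write $H_R=[1,H_R(1),\dots,H_R(r-1),e\rightarrow]$. When $G$ is Cohen-Macaulay, the possible functions are given by Macaulay's theorem. To describe them in general is a central problem of the subject; see Rossi's survey \cite{R} and the introduction of \cite{ERV}. The known results either treat small invariants or exhibit particular irregularities:
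\begin{itemize}
\item J. Herzog and R. Waldi \cite{HW} showed that $H_R$ can \emph{decrease at a level} $h$, that is, $H_R(h)<H_R(h-1)$, and J. Elias \cite{E2} obtained arbitrarily many valleys;
\item $H_R$ does not decrease in embedding dimension three \cite{E1}, and there the Hilbert functions of quadratic complete intersections are classified in \cite{ERV};
\item the case in which the first Hilbert coefficient is $e_1=e+2$ is treated in \cite{P};
\item necessary conditions for the Hilbert function of a numerical semigroup to decrease are given in \cite{DDM,OT};
\item A. Oneto, F. Strazzanti and G. Tamone \cite{OST}, answering \cite[Problem 4.9]{R}, found Gorenstein rings whose Hilbert function has an arbitrarily large drop at a given level $h>1$ outside two arithmetic progressions.
\end{itemize}
The last result leaves open what the Gorenstein property does impose on $H_R$. One restriction is known, namely $2e_1\le re$; see \cite{Oo,OZ}. It says that the mean of $H_R(0),\dots,H_R(r-1)$ is at least $e/2$. Our main theorem states that, away from the extreme values, there is no other.

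\begin{thmA}
Fix $r\ge2$ and $\eps>0$, and let $e$ be sufficiently large. Let $H=[1,H(1),\dots,H(r-1),e\rightarrow]$ be any integer valued function with $\eps e\le H(n)\le(1-\eps)e$ for $1\le n<r$.
\begin{enumerate}
\item $H$ is the Hilbert function of a numerical semigroup ring.
\item $H$ is the Hilbert function of a one-dimensional Gorenstein local ring if and only if
\[H(0)+H(1)+\dots+H(r-1)\ge re/2 .\]
\end{enumerate}
\end{thmA}

When the values of $H$ are close to $e$ there are further restrictions, and in the Cohen-Macaulay case we determine them exactly. Here $r$ is arbitrary, and $a^{\langle n\rangle}$ denotes Macaulay's bound.

\begin{thmB}
Let $b_1,b_2,\dots$ be non-negative integers, almost all zero. Let $p\in\NN$ be minimal with $\binom{p+1}2\ge b_1$, and let $e\ge1+p+\sum b_n$. Then $[1,e-b_1,e-b_2,\dots]$ is the Hilbert function of a one-dimensional Cohen-Macaulay local ring if and only if $b_{n+1}\le b_n^{\langle n+1\rangle}$ for all $n\ge1$.
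\end{thmB}

The bound on $e$ cannot be lowered in general (Corollary \ref{least}). The same inequalities characterize the sequences $(b_3,b_4,\dots)$ of Gorenstein rings, and after one correction they characterize the sequences $(b_2,b_3,\dots)$ of symmetric semigroups (Theorem \ref{sym}). The classification is still not complete: for instance, we do not treat rings of small embedding dimension. All our constructions work over any field. The Gorenstein rings that prove Theorem A(ii) are not reduced.

The proof of Theorem A(ii) starts from the observation that, under connected sum, Hilbert functions form a subsemigroup of $\ZZ^r$. It is therefore enough to find the cone and the group that it spans. As in \cite{OST}, we obtain Gorenstein rings by pairing a module with its dual. The main difficulty is that this raises the reduction number, and Lemma \ref{short} brings it back to $r$. The use of Macaulay's theorem for sumsets and numerical semigroups goes back to S. Eliahou \cite{El} and to Eliahou and E. Mazumdar \cite{EM}.

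Section 1 collects the necessary conditions. In Section 2 we prove Theorems B and A(i). Section 3 is devoted to Gorenstein rings and contains the proof of Theorem A(ii). Two elementary lemmas are postponed to the appendix.

\section{Necessary conditions}

In this section $R$ is a one-dimensional Cohen-Macaulay local ring. After enlarging the residue field, we choose a minimal reduction $(x)$ of $\mm$. We recall that
\begin{equation}\label{bn}
b_n=b_n(R):=e-H_R(n)=\ell(\mm^{n+1}/x\mm^n).
\end{equation}
The blow-up $B=\bigcup_n\mm^n/x^n$ equals $\mm^r/x^r$, and $e_1=\sum_{n\ge0}b_n=\ell(B/R)$.

If $a=\sum_{i=j}^n\binom{a_i}i$ with $a_n>\dots>a_j\ge j\ge1$, put $a^{\langle n\rangle}=\sum\binom{a_i+1}{i+1}$ and $a_{\langle n\rangle}=\sum\binom{a_i-1}{i}$; both are $0$ for $a=0$. Macaulay's theorem \cite[Theorem 4.2.10]{BH} says that $(1,h_1,h_2,\dots)$ is the Hilbert function of a standard graded $k$-algebra if and only if $h_{n+1}\le h_n^{\langle n\rangle}$ for all $n\ge1$, if and only if it counts by degree the elements of an order ideal of monomials.

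The first condition is Macaulay's bound over an Artinian base; compare \cite{BN}.

\begin{proposition}\label{mac}
Let $\mathcal A$ be a standard graded algebra over an Artinian local ring. Then $\ell(\mathcal A_{n+1})\le\ell(\mathcal A_n)^{\langle n\rangle}$ for $n\ge1$. In particular $b_{n+1}(R)\le b_n(R)^{\langle n+1\rangle}$.
\end{proposition}

\begin{proof}
Let $(I_j)$ be a composition series of $\mathcal A_0$. Each $I_j\mathcal A/I_{j-1}\mathcal A$ is cyclic, generated in degree $0$ and killed by the maximal ideal of $\mathcal A_0$. So it is isomorphic to a standard graded algebra over the residue field. The fibre product of these algebras over that field is standard graded, and has dimension $\ell(\mathcal A_n)$ in each degree $n\ge1$. For the last statement take
\begin{equation}\label{calA}
\mathcal A=R/xR\oplus\bigoplus_{n\ge1}\mm^n/x\mm^{n-1}.\qedhere
\end{equation}
\end{proof}

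The second condition is known \cite{Oo}; we include the short proof.

\begin{proposition}\label{ooishi}
If $R$ is Gorenstein, then $2e_1\le re$. Equivalently, $\sum_{n<r}H_R(n)\ge re/2$.
\end{proposition}

\begin{proof}
By duality $\ell(R/(R:B))=\ell(B/R)$. Since $x^rB\subseteq R:B$, we get $2e_1=\ell(B/(R:B))\le\ell(B/x^rB)=re$.
\end{proof}

The last condition is a variant of the monotonicity theorem of \cite{E1}. It will show that Theorem B is sharp.

\begin{proposition}\label{green}
If $H_R$ decreases at level $h$, then $e\ge H_R(h+1)\ge\binom{h+3}2$.
\end{proposition}

\begin{proof}
Suppose that $H_R(h+1)\le\binom{h+3}2-1=\sum_{i=1}^{h+1}\binom{i+1}i$. Green's theorem \cite[Theorem 4.2.12]{BH} gives $\dim(G/lG)_n\le(\dim G_n)_{\langle n\rangle}$ for a general linear form $l$. Applying it twice, we find that $G$ vanishes in degree $h+1$ modulo two general linear forms. So $\mm^{h+1}=(x,y)\mm^h$ for general $x,y\in\mm$. Multiplication by $y$ on $\mm^h/x\mm^h$ then has cokernel of length $H_R(h)$. Its kernel has the same length and contains $x\mm^{h-1}/x\mm^h$. Hence $H_R(h)\ge H_R(h-1)$.
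\end{proof}

\section{Construction of numerical semigroups}

From now on $k$ is any field and $V=k[[x]]$. For a set $E$ of integers, $nE$ is its $n$-fold sumset. If $S$ is a numerical semigroup of multiplicity $e$ and $M=S\setminus\{0\}$, formula \eqref{bn} for the ring $k[[S]]$ becomes $b_n(S)=|(n+1)M\setminus(e+nM)|$.

\begin{proof}[Proof of Theorem B]
The inequalities are necessary by Proposition \ref{mac}. If they hold, put $a=e-1-\sum b_n\ge p$. There is a standard graded $k$-algebra $A$ with Hilbert function $(1,a,b_1,b_2,\dots)$, and $\dim_kA=e$. Consider the subring
\[R=V\oplus xVA_1\oplus x^2VA_{\ge2}\subseteq V\otimes_kA.\]
It is local and free of rank $e$ over $V$, and $(x)$ is a reduction of $\mm$. For $n\ge1$ we have $(\mm/x)^n=VA_{\le n}\oplus xVA_{>n}$. Hence $b_n(R)=\dim A_{n+1}=b_n$.
\end{proof}

\begin{corollary}\label{least}
For $h\ge2$, the least multiplicity of a one-dimensional Cohen-Macaulay local ring whose Hilbert function decreases at level $h$ is $\binom{h+3}2$. The bound on $e$ in Theorem B is optimal for $(b_n)=(3,4,\dots,h+2,0,\dots)$.
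\end{corollary}

\begin{proof}
This sequence satisfies the inequalities of Theorem B, it has $b_h>b_{h-1}$, and $1+p+\sum b_n=\binom{h+3}2$. Now use Proposition \ref{green}.
\end{proof}

For larger $e$, the functions of Theorem B come from numerical semigroups.

\begin{construction}\label{E}
Let $O$ be a finite order ideal of monomials in $y_1,\dots,y_s$, $s\ge2$, containing the variables, and let $d$ be the largest degree in $O$. Choose a multiple $D$ of $d$ with $D>d(d+1)^{s-1}$, and give $y_i$ the weight $w(y_i)=D+(d+1)^{i-1}$. Since $w(y_1)$ and $w(y_2)$ are coprime, the weights of all monomials form a numerical semigroup $\Gamma$. Put $E=\Gamma\setminus w(O_{\ge2})$, and fix $g\ge1$ such that $E$ contains all the integers $\ge g$.
\end{construction}

A monomial $\mu$ of degree at most $d$ is the only monomial of its weight. Indeed, monomials of larger degree are heavier, and in degrees at most $d$ the exponents are the digits in base $d+1$ of the weight modulo $D$. So if $\mu\in O$ and $w(\mu)$ is a sum of elements of $E$, these are weights of divisors of $\mu$, necessarily of degree at most one. As $E$ contains $0$ and all the $w(y_i)$, we obtain
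\begin{equation}\label{nE}
nE=\Gamma\setminus w(O_{>n})\qquad(n\ge1).
\end{equation}
Thus, for every $e\ge g$, the set $S=\{0\}\cup(e+E)$ is a numerical semigroup with $b_n(S)=|O_{n+1}|$ for all $n\ge1$.

In these semigroups a residue class modulo $e$ contributes to at most one $b_n$ with $n\ge1$. For Theorem A it has to contribute at an arbitrary set of levels. We arrange this by means of digits.

\begin{construction}\label{digits}
Fix $r,q\ge2$ and put $Q=q^{r-1}$. We write an integer $c\in[0,e)$ as $c=jQ+a$ with $0\le a<Q$. Its $r$ \emph{digits} are $j$ and the $r-1$ digits of $a$ in base $q$. Let $|a|$ be the number of non-zero digits of $a$. We write $c=c'\sqcup c''$ if $c=c'+c''$ and in no position do $c'$ and $c''$ both have a non-zero digit.

A \emph{pattern} is a function $\lambda:\{0,\dots,Q-1\}\to\{1,\dots,r\}$ such that $\lambda(a\sqcup a')\le\lambda(a)+|a'|$. Given patterns $\lambda_1,\lambda_2,\dots$, put
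\[\delta(a)=|a|,\qquad\delta(jQ+a)=\lambda_j(a)\quad(j\ge1).\]
Let $e$ be large with respect to $r$ and $q$, let $\omega$ be the function of Lemma \ref{omega}, and define
\[\alpha(c)=c+e\big(\delta(c)+r\omega(c)\big),\qquad S=\bigcup_{0\le c<e}\big(\alpha(c)+e\NN\big).\]
\end{construction}

For a pattern $\lambda$, let $\lambda^{(n)}(a)$ be the least value of $\lambda$ on the integers obtained from $a$ by changing at most $n-1$ digits to zero. Define $b(\lambda)\in\ZZ^{r-1}$ by
\[b(\lambda)_n=\sum_{0\le a<Q}\big(\lambda^{(n)}(a)-\lambda^{(n+1)}(a)\big)\qquad(1\le n<r).\]

\begin{proposition}\label{digitsH}
The set $S$ is a numerical semigroup of multiplicity $e$, and $b_r(S)=0$. If $J=\lfloor e/Q\rfloor$ and $\lambda_J$ is constant, then
\[\big(b_1(S),\dots,b_{r-1}(S)\big)=b^0+\sum_{j=1}^{J-1}b(\lambda_j),\]
where the vector $b^0$ depends only on $r$ and $q$.
\end{proposition}

\begin{proof}
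Let $c\equiv c'+c''\pmod e$. If $c=c'\sqcup c''$, then $\omega(c)=\omega(c')+\omega(c'')$ and $\delta(c)\le\delta(c')+\delta(c'')$. Otherwise $\omega(c)<\omega(c')+\omega(c'')$, while $\delta(c)\le r$. In both cases $\alpha(c)\le\alpha(c')+\alpha(c'')$, so $S$ is a semigroup. Its multiplicity is $e$, since $\alpha(0)=0$ and $\alpha(c)>e$ for $c\ne0$.

The class of $0$ does not contribute to $b_n(S)$. For $c\neq0$, the least element of $nM$ in the class of $c$ is the minimum of $\sum_{i=1}^s\alpha(c^i)+(n-s)e$, taken over $s\le n$ and non-zero residues $c^i$ with $\sum c^i\equiv c$. Unless $c=c^1\sqcup\dots\sqcup c^s$, we have $\sum\omega(c^i)>\omega(c)$, and the value is larger than the one for $s=1$. So this least element is $c+e(n+r\omega(c)+\delta_n(c))$, where
\[\delta_n(c)=\min\Big\{\sum_{i=1}^s(\delta(c^i)-1)\ \Big|\ c=c^1\sqcup\dots\sqcup c^s,\ c^i\ne0,\ s\le n\Big\}.\]
Hence $b_n(S)=\sum_{c\ne0}(\delta_n(c)-\delta_{n+1}(c))$. This vanishes for $n=r$, as there are only $r$ digits. The residues $c<Q$ give $b^0$.

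Let $c=jQ+a$ with $j\ge1$. In any decomposition of $c$, exactly one part is at least $Q$. We can move to it all the non-zero digits but one of each other part, and this does not increase the sum, because $\lambda_j$ is a pattern. Therefore $\delta_n(c)=\lambda_j^{(n)}(a)-1$, and the formula follows.
\end{proof}

For $P\subseteq\{1,\dots,r-1\}$, let $\one_P\in\ZZ^{r-1}$ be its indicator vector.

\begin{proof}[Proof of Theorem A(i)]
Let $\cS\subseteq\ZZ^r$ be the semigroup generated by the vectors $(b(\lambda);1)$. We use two families of patterns.

First, let $\lambda(a)=1+|\{m\in P\mid m\ge r-|a|\}|$. Each $a$ contributes $0$ or $1$ to $b(\lambda)_n$. If $|a|=r-1$, then $\lambda^{(n)}(a)=1+|\{m\in P\mid m\ge n\}|$, so $a$ contributes the vector $\one_P$. There are $(q-1)^{r-1}$ such $a$, hence $b(\lambda)/Q\to\one_P$ as $q\to\infty$. We fix $q$ so large that $Z=[\eps/2,1-\eps/2]^{r-1}$ lies in the interior of the convex hull of the points $b(\lambda)/Q$.

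Second, for $0\le m<r$ choose $a$ with $|a|=m$. Let $\lambda$ be $2$ on the non-zero integers obtained from $a$ by changing some (possibly no) digits to zero, and $1$ elsewhere. Then $b(\lambda)_n=\binom mn$. These vectors show that $\cS$ generates the group $\ZZ^r$.

Now let $b=(e-H(n))_{1\le n<r}$. For large $e$ the point $(b-b^0)/(Q(J-1))$ lies in $Z$, so $(b-b^0;J-1)\in\cS$ by Lemma \ref{cone}. Thus $b-b^0$ is a sum of exactly $J-1$ vectors $b(\lambda_j)$, and Proposition \ref{digitsH} gives the semigroup.
\end{proof}

\section{The Gorenstein case}

We first give the counterpart of Theorem B. Recall that $k[[S]]$ is Gorenstein if and only if $S$ is symmetric: there is an integer $F$ such that, for every $s\in\ZZ$, exactly one of $s$ and $F-s$ lies in $S$.

\begin{theorem}\label{sym}
Let $b_2>0,b_3,b_4,\dots$ be non-negative integers, almost all zero. There is a symmetric semigroup $S$ with $b_n(S)=b_n$ for all $n\ge2$ if and only if
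\[b_3\le(b_2-1)^{\langle3\rangle}\quad\text{and}\quad b_{n+1}\le b_n^{\langle n+1\rangle}\ \text{ for }n\ge3.\]
In this case one can prescribe any sufficiently large $b_1(S)$, and then any sufficiently large multiplicity. In particular, the inequalities for $n\ge3$ characterize the sequences $(b_n(R))_{n\ge3}$ of one-dimensional Gorenstein local rings.
\end{theorem}

\begin{proof}
Let $S$ be symmetric with $b_2(S)>0$, and put $\sigma=F+e$, so that $\sigma-e\notin S$. If $y\in M\setminus\{e,2e\}$, then $2e-y\notin S$, that is,
\begin{equation}\label{sigma}
\sigma+y\in3e+S.
\end{equation}
Suppose that $\sigma\notin3M$. If $s\in2M\setminus(e+M)$, then $s-e\notin S$, so $\sigma-s\in S$, and this forces $s=\sigma$. Then \eqref{sigma} gives $3M=e+2M$, a contradiction. So $\sigma\in3M$, and \eqref{sigma} gives $\sigma+M\subseteq e+3M$. Thus the monomial with exponent $\sigma$ spans an ideal of length one in degree $3$ of the algebra \eqref{calA}. The inequalities follow from Proposition \ref{mac}, applied to the quotient.

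Conversely, the inequalities allow us to apply Construction \ref{E} with $|O_3|=b_2-1$ and $|O_{n+1}|=b_n$ for $n\ge3$. Take $m\ge2g$, $f=2m+1$ and $e>f$, and put
\[E'=(E\cap[0,m])\cup\{c>m\mid f-c\notin E\},\qquad E''=E'\setminus\{e+f\},\qquad S=\{0\}\cup(e+E'').\]
For each $c\in\ZZ$, exactly one of $c$ and $f-c$ lies in $E'$. Hence $f\notin2E'$, and $S$ is a symmetric semigroup with $F=2e+f$.

Every integer $c>m$ other than $f$ lies in $2E''$. For $c<f$ this holds because $[g,m]\subseteq E''$. For $c=e+f$ write $c=g+(e+f-g)$. The remaining ones already lie in $E''$. Moreover $f=g+(f-g)\in3E''$. On $[0,m]$ the sets $nE''$ are given by \eqref{nE}. Since $b_n(S)=|(n+1)E''\setminus nE''|$, we find
\[b_1(S)=|O_2|+|E\cap[0,m]|,\qquad b_2(S)=|O_3|+1,\qquad b_n(S)=|O_{n+1}|\quad(n\ge3).\]
The first value grows by one with $m$. The last assertion follows by choosing $b_2$ large, and from Proposition \ref{mac}.
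\end{proof}

We turn to Theorem A(ii). Fix $r\ge3$.

\begin{definition}
A \emph{block} is a $V$-algebra $R=V\oplus N$, free of finite rank $e\ge2$, where $N$ is a nilpotent ideal, together with a linear form $\varphi:R\to V$ such that the pairing $(a,b)\mapsto\varphi(ab)$ is perfect.
\end{definition}

A block is a one-dimensional Gorenstein local ring of multiplicity $e$, with $\mm=xV\oplus N$. The ideal $0:N=N^\perp$ equals $V\sigma$ for a unique $\sigma\in N$ with $\varphi(\sigma)=1$. We call $R$ an \emph{$r$-block} if $\sigma\in\mm^r$ and $\mm^{r+1}=x\mm^r$. In this case we put
\[h(R)=\big(b_1(R)-1,\dots,b_{r-1}(R)-1;\ e-2\big)\in\ZZ^r.\]
The linear form $\Delta(\beta;t)=(r-2)t-2\sum_n\beta_n$ on $\ZZ^r$ satisfies $\Delta(h(R))=re-2e_1$. We call this number the \emph{defect} of $R$.

\begin{lemma}\label{sum}
The vectors $h(R)$ of the $r$-blocks are closed under addition.
\end{lemma}

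\begin{proof}
We take a connected sum over $V$; compare \cite{AAM}. Let $R_i=V\oplus N_i$, $i=1,2$, be $r$-blocks. Composing $\varphi_i$ with multiplication by the unit $1-\varphi_i(1)\sigma_i$, we may assume that $\varphi_i(1)=0$. Then $R_i$ is the orthogonal sum of $V\oplus V\sigma_i$ and $N_i\cap\ker\varphi_i$. Put
\[R=(V\oplus N_1\oplus N_2)/V(\sigma_1-\sigma_2),\qquad N_1N_2=0.\]
This is the orthogonal sum of $V\oplus V\sigma$ and the two modules $N_i\cap\ker\varphi_i$, so it is a block. It is an $r$-block because $\mm^n=\mm_1^n+\mm_2^n$. For $n<r$, the values of the three Hilbert functions can be computed modulo $\sigma$. Hence $H(n)-1$ and $e-2$ are additive, and so is their difference $b_n-1$.
\end{proof}

The next lemma turns a graded block of socle degree $2r$ into an $r$-block. The change is small when most of the rank lies in the middle degree.

\begin{lemma}\label{short}
Let $R=\bigoplus_{d=0}^{2r}R_d$ be a graded block, with $R_0=V$, $R_{2r}=V\sigma$ and $\varphi(R_{<2r})=0$. Assume that the blow-up $B=V[N/x]$ satisfies $x^rB\subseteq R$. Put $D=\rank R_{<r}$ and $W=(R:B)_{>r}$. Then there is an $r$-block $R'$ with
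\[e(R')=e(R)+2(r-1)D,\qquad H_{R'}(n)=H_{R/W}(n)+2nD\quad(0\le n<r).\]
Its defect is $r\cdot\rank R_r-2\ell(B_r/R_r)$.
\end{lemma}

\begin{proof}
Let $U=B/B_{\ge r}$. The ideal $W$ of $B$ is killed by $B_{\ge r}$, so it is a $U$-module. It contains $\sigma$ and $x^rB_{>r}$. Since $R:B$ is the dual lattice of $B$ with respect to $\varphi$, the modules $U$ and $W$ are free of rank $D$ over $V$ and dual to each other.

Let $T=R\times_UU[u]/(u^r)$ be the fibre product of the natural map $R\to U$ and of $u\mapsto0$. Consider the idealization $T\ltimes W[u]/(u^r)$. The pairs $(a,-u^{r-1}a)$ with $a\in W$ form an ideal in it, because $W$ maps to zero in $U$ and $u^r=0$. Let $R'$ be the quotient. Put $U_i=u^iU$, and let $W_i$ be the image of $u^{i-1}W$, so that $U_r=0$ and $W_r=W\subseteq R$. Then
\[R'=R\oplus\bigoplus_{i=1}^{r-1}(U_i\oplus W_i),\qquad U_iU_j=U_{i+j},\quad U_iW_j=W_{i+j},\quad W_iW_j=0,\]
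where the terms with index larger than $r$ are zero. Extend $\varphi$ by zero on the new summands. They are orthogonal to $R$, and $U_i$ pairs perfectly with $W_{r-i}$ and trivially with the others. So $R'$ is a block, with the same $\sigma$.

Since $x\in\mm\subseteq xB$, we have $\mm U_i=xU_i$ and $\mm W_i=xW_i$. It follows that
\[(\mm')^n=\mm^n+\sum_{i=1}^rx^{\max(n-i,0)}(U_i+W_i)\qquad(n\ge1).\]
This gives the formula for $H_{R'}$ and shows that $\sigma\in(\mm')^r$. Further, $\mm^{r+1}=x\mm^r+N^{r+1}$ and $N^{r+1}\subseteq x^{r+1}B_{>r}\subseteq xW$. Therefore $(\mm')^{r+1}=x(\mm')^r$.

Finally, $\mm^r+W=x^rB_{\le r}\oplus W$. By duality $\ell(R_{>r}/W)=\ell(B_{<r}/R_{<r})$, so the degrees different from $r$ contribute $rD$ to the length of $R/(\mm^r+W)$. Hence
\[\ell(R'/(\mm')^r)=r^2D+\ell(R_r/x^rB_r),\qquad e(R')=2rD+\rank R_r.\]
The defect is $2\ell(R'/(\mm')^r)-r\,e(R')$, which is the stated number.
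\end{proof}

\begin{construction}\label{profile}
A \emph{profile} is a function $\lambda:\{0,\dots,2r-2\}\to[1,r-1]\cap\frac12\ZZ$ with $\lambda(d+1)-\lambda(d)\in\{0,1\}$ for all $d$. Its \emph{dual} is the profile $\lambda^*(d)=r-\lambda(2r-2-d)$. We put
\[P(\lambda)=\{n\mid1\le n<r,\ \lambda(r-n)>\lambda(r-n-1)\},\qquad v(\lambda)=\sum_{\mu\in\{\lambda,\lambda^*\}}(\one_{P(\mu)};1)\in\ZZ^r.\]
The sum has only one term if $\lambda=\lambda^*$.

Let $X$ be the disjoint union of $p\ge1$ copies of the set $\{\lambda,\lambda^*\}$. Each $j\in X$ has a profile $\lambda_j$ and a dual $j^*$ in the same copy. Let $C$ be the graded Gorenstein $k$-algebra with basis $1$, $z_j$ ($j\in X$), $\theta$, in degrees $0,1,2$, where $z_jz_{j^*}=\theta$ and the other products of the $z_j$ vanish. Let $A$ be a standard graded Artinian Gorenstein $k$-algebra of socle degree $2r-2$. Put
\[\tau(d)=\min(d,r-1),\qquad\tau^*(d)=r-\tau(2r-2-d)=\max(1,d-r+2).\]
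Inside $k[[x^{1/2}]]\otimes A\otimes C$, graded by the total degree of $A\otimes C$, define
\[R=\bigoplus_{d=0}^{2r-2}\Big(x^{\tau(d)}VA_d\ \oplus\ \bigoplus_{j\in X}x^{\lambda_j(d)}VA_dz_j\ \oplus\ x^{\tau^*(d)}VA_d\theta\Big).\]
\end{construction}

\begin{proposition}\label{vectors}
The module $R$ is a graded block that satisfies the assumptions of Lemma \ref{short}. For the resulting $r$-block $R'$:
\begin{enumerate}
\item the defect is $2\dim A_{r-1}\cdot\sum_{j\in X}(\lambda_j(0)-1)$;
\item $h(R')=c+\sum_d(\dim A_d)(u_d+p\,v_d)$, where the vectors $c,u_d,v_d$ do not depend on $A$ or $p$, and $v_{r-1}=v(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $f\in\{\tau,\lambda_j,\tau^*\}$ has increments $0$ or $1$ and total variation at most $r-1$. So $f(d+i)\le f(d)+\tau(i)$. For $d+d'\le2r-2$ this also gives
\[\lambda_j(d)+\lambda_{j^*}(d')=r+\lambda_j(d)-\lambda_j(2r-2-d')\ge\tau^*(d+d'),\]
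and the left-hand side is an integer. Hence $R$ is a ring. The exponents of two dual summands add up to $r=\tau^*(2r-2)$, so $R$ is a block. Its blow-up is
\[B=VA\oplus\bigoplus_jx^{\lambda_j(0)-1}VAz_j\oplus VA\theta.\]
Indeed, this ring contains $N/x$, and its generators $A_1$, $x^{\lambda_j(0)-1}z_j$ and $\theta$ lie in $N/x$. Clearly $x^rB\subseteq R$.

(i) The summands of degree $r$ are those of $A_r$, $A_{r-2}\theta$ and $A_{r-1}z_j$. A basis element contributes $r-1$, $1$ and $\lambda_j(r-1)-\lambda_j(0)+1$, respectively, to $\ell(B_r/R_r)$. Now use $\dim A_r=\dim A_{r-2}$ and $\sum_j\lambda_j(r-1)=r|X|/2$.

(ii) Since $A_dA_{d'}=A_{d+d'}$, each ideal $\mm^n+W$ is a direct sum of modules $x^aVA_d\eta$ with $\eta\in\{1,z_j,\theta\}$. For fixed $\lambda$, the exponent $a$ depends only on $n$, on $d$ and on the kind of $\eta$, where the kind of $z_j$ is its profile. It does not depend on $A$ or $p$. So the $H_{R/W}(n)$ are fixed linear combinations of the numbers $\dim A_d$ and $p\dim A_d$. The same holds for $e(R)$ and $D$, and this proves that $h(R')$ has the stated form.

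The term $p\dim A_{r-1}$ comes only from the summands $A_{r-1}z_j$. They have degree $r$, so they involve neither $W$ nor $D$. Let $f$ have increments $0$ or $1$ and total variation at most $r-2$. Then $f(d-i)+\tau(i)\ge f(d-1)+1$ for $1\le i\le d$, with equality for $i=1$, and also $f(d)+1\ge f(d-1)+1$. By induction on $n\ge1$, the exponent of $A_dz_j$ in $\mm^n$ is therefore
\[n-1+\lambda_j\big(\max(d-n+1,0)\big).\]
For $1\le n<r$, a basis element of $A_{r-1}z_j$ thus contributes $\lambda_j(r-n)-\lambda_j(r-n-1)$ to $e-H(n)$. Hence $v_{r-1}=v(\lambda)$.
\end{proof}

From now on $\cS$ is the semigroup of Lemma \ref{sum}, and $\cS_0=\cS\cap\ker\Delta$.

\begin{corollary}\label{rays}
For every profile $\lambda$, the vector $v(\lambda)$ belongs to the group generated by $\cS$ and to the closed cone spanned by $\cS$. If $\lambda(0)=\lambda^*(0)=1$, the same holds for $\cS_0$.
\end{corollary}

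\begin{proof}
The Hilbert functions of $k[y,z]/(y^r,z^r)$ and $k[y,z]/(y^{r-1},z^{r+1})$ differ only in degree $r-1$, and there by one. These two choices of $A$, with $p=1,2$, give four vectors $h(R')$ whose alternating sum is $v(\lambda)$.

Next let $A$ be the tensor product of $r-1$ Gorenstein algebras with Hilbert function $(1,q,1)$. Then $\dim A_{r-1}\ge q^{r-1}$ and $\dim A=(q+2)^{r-1}$. So $h(R')/(p\dim A)\to v(\lambda)$ as $p,q\to\infty$. The last statement follows from Proposition \ref{vectors}(i).
\end{proof}

\begin{proof}[Proof of Theorem A(ii)]
The inequality is necessary by Proposition \ref{ooishi}. For $r=2$ and large $e$ it never holds, so let $r\ge3$. Put
\[\Pi=\Big\{\beta\in[0,1]^{r-1}\ \Big|\ 2\sum\beta_n\le r-2\Big\},\]
and let $\Pi_0$ be the facet where equality holds.

The sets $P(\lambda)$ and $P(\lambda^*)$ record the increments of $\lambda$ on the two halves of its domain. Hence:
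\begin{itemize}
\item[(a)] if $|P|+|P'|=r-2$, there is a profile with $\lambda(0)=\lambda^*(0)=1$, $P(\lambda)=P$ and $P(\lambda^*)=P'$;
\item[(b)] if $2|P|\le r-2$, there is a self-dual profile with $P(\lambda)=P$ and $\lambda(0)=r/2-|P|$.
\end{itemize}

\emph{The cones.} Each vertex of $\Pi_0$ has the form $(\one_P+\one_{P'})/2$ with $P,P'$ as in (a). The other vertices of $\Pi$ have the form $\one_P$ with $P$ as in (b). By Corollary \ref{rays}, the closed cone of $\cS_0$ contains $\Pi_0\times\{1\}$, and that of $\cS$ contains $\Pi\times\{1\}$.

\emph{The groups.} By (a) with $P'=\emptyset$, the group generated by $\cS_0$ contains all the vectors $(\one_P;2)$ with $|P|=r-2$. Their differences generate the integer vectors $(\beta;0)$ in $\ker\Delta$. If $r$ is odd, the last coordinate is even on $\ZZ^r\cap\ker\Delta$. If $r$ is even, (a) with $P=P'$ gives a vector with last coordinate $1$. So $\cS_0$ generates $\ZZ^r\cap\ker\Delta$.

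We have $\Delta(\ZZ^r)=\gamma\ZZ$, where $\gamma=1$ for odd $r$ and $\gamma=2$ for even $r$. By (b) there is a self-dual profile with $\lambda(0)=1+\gamma/2$. Taking $p=1$ and $A=k[y]/(y^{2r-1})$ in Proposition \ref{vectors}(i), we obtain $s\in\cS$ with $\Delta(s)=\gamma$. Hence $\cS$ generates $\ZZ^r$.

\emph{Conclusion.} Given $H$, let $v=(\beta;t)$ with $\beta_n=e-H(n)-1$ and $t=e-2$. The hypothesis says that $\Delta(v)\ge0$, and it is enough to show that $v\in\cS$. Put $Z=[\eps/2,1-\eps/2]^{r-1}$ and
\[v'=(\beta';t')=v-\frac{\Delta(v)}{\gamma}\,s\ \in\ \ZZ^r\cap\ker\Delta.\]
There is $\eta>0$, depending only on $r$ and $\eps$, such that for large $e$ the condition $\Delta(v)\le\eta e$ implies $t'\ge e/2$ and $\beta'/t'\in Z\cap\Pi_0$. This is a compact subset of the relative interior of $\Pi_0$. In this case Lemma \ref{cone} gives $v'\in\cS_0$ for large $e$, and so $v\in\cS$. If instead $\Delta(v)>\eta e$, then $\beta/t$ lies in a fixed compact subset of the interior of $\Pi$, and Lemma \ref{cone} gives $v\in\cS$ directly.
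\end{proof}

\begin{example}
For large $m$, the function $[1,99m,3m,99m,100m\rightarrow]$ is the Hilbert function of a Gorenstein ring. The function $[1,99m,m,99m,100m\rightarrow]$ is the Hilbert function of a numerical semigroup ring, but of no Gorenstein ring.
\end{example}

\begin{corollary}
Fix $r\ge3$ and let $e\to\infty$. The one-dimensional Cohen-Macaulay local rings of multiplicity $e$ and reduction number $r$ have $(1+o(1))e^{r-1}$ distinct Hilbert functions. The Gorenstein ones have $(\operatorname{vol}\Pi+o(1))e^{r-1}$. In both cases the proportion of non-decreasing functions tends to $1/(r-1)!$.
\end{corollary}

\begin{proof}
Count lattice points and let $\eps\to0$ in Theorem A. For the last statement, note that the unit cube and $\Pi$ are invariant under permutations of the coordinates.
\end{proof}

\section{Appendix}

The first lemma supplies the function used in Construction \ref{digits}, whose notation we keep.

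\begin{lemma}\label{omega}
For $e$ large with respect to $r$ and $q$, there is a function $\omega:\{0,\dots,e-1\}\to\NN$ with the following property. If $c\equiv c'+c''\pmod e$, then $\omega(c)\le\omega(c')+\omega(c'')$, with equality if and only if $c=c'\sqcup c''$.
\end{lemma}

\begin{proof}
For $0\le i\le r-2$, give the position of $q^i$ the cost $r+1-i$. Let $L$ be one more than the sum of these costs, and assume that $e\ge2LQ$. Put $\psi(0)=0$ and $\psi(j)=\min(j+1,L)$ for $j\ge1$. Define $\omega(jQ+a)$ as $\psi(j)$ plus the costs of the positions in which $a$ has a non-zero digit. Equality is clear when $c=c'\sqcup c''$.

Suppose that $c=c'+c''$, and perform the addition digit by digit. Say that there is a collision in position $i\le r-2$ if at least two of the following are non-zero: the digit of $c'$, the digit of $c''$, the incoming carry. A collision saves at least $r+1-i$. Only a collision can produce a carry, and the carry costs at most $r-i$; for $i=r-2$ this holds because $\psi(j+1)\le\psi(j)+2$. Moreover $\psi(j'+j'')<\psi(j')+\psi(j'')$ for $j',j''\ge1$. So the inequality is strict unless $c=c'\sqcup c''$.

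Suppose that $c=c'+c''-e$, with $c'\le c''$. Then $c''\ge e/2$, so $\omega(c'')\ge L$. Since $c<c'$, we have $\omega(c)\le\omega(c')+L-1$, and the inequality is strict again.
\end{proof}

The second lemma is a standard fact about subsemigroups of lattices; compare \cite{K}.

\begin{lemma}\label{cone}
Let $\cS\subseteq\ZZ^r$ be non-empty and closed under addition, and let $\Lambda$ be the group that it generates. Let $Y$ be a compact subset of the interior, in $\Lambda\otimes\mathbb R$, of the closed convex cone spanned by $\cS$. Then $\Lambda\cap tY\subseteq\cS$ for all large real $t$.
\end{lemma}

\begin{proof}
A convex set and its closure have the same interior. By compactness, $Y$ lies in the interior of the cone $K$ spanned by finitely many $s_i\in\cS$, and we may assume that these generate $\Lambda$. The set $F=\Lambda\cap\sum_i[0,1]s_i$ is finite, and each of its elements is a difference of two elements of $\cS$. So there is $s\in\cS$ with $s+F\subseteq\cS$, and then $s+(\Lambda\cap K)\subseteq\cS$. For large $t$ we have $Y-s/t\subseteq K$.
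\end{proof}

\end{document}
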